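\documentclass[11pt,a4paper]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{A Short Proof for Packing Plane Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biniaz and Garc\'{\i}a proved that any $n$ points in general position in the plane admit $\lfloor n/3\rfloor$ edge-disjoint plane spanning trees. We give a short proof of this theorem that treats all point sets and all values of $n$ at once. One application of Helly's theorem, to open polygons, replaces the centerpoint theorem and the analysis of the dimension of the center on which the original proof relies.
\end{abstract}

\section{Introduction}

Throughout, $P$ is a set of $n$ points in the plane in {\em general position}, that is, with no three collinear. Joining every two points of $P$ by a segment gives the {\em complete geometric graph} $K(P)$. A subgraph of $K(P)$ is {\em plane} if its edges meet only at common endpoints, and a {\em packing} is a family of subgraphs no two of which share an edge. We are interested in large packings of plane spanning trees. For $n\geqslant 2$, counting edges shows that such a packing has at most $\lfloor n/2\rfloor$ members.

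This upper bound is attained when $P$ is in convex position~\cite{Bernhart1979,Bose2006}, but not for every $P$~\cite{Aichholzer2022}. Aichholzer et al.~\cite{Aichholzer2017} used pairwise crossing edges to pack $\Omega(\sqrt n)$ trees for any $P$, and Biniaz and Garc\'{\i}a~\cite{Biniaz2020} raised the bound to $\lfloor n/3\rfloor$. Recently Gehrunger~\cite{Gehrunger2026} showed that linearly many pairwise crossing edges always exist, which gives a packing of $\Omega(n)$ trees of diameter at most three.

The proof in~\cite{Biniaz2020}, which is the only proof of the $\lfloor n/3\rfloor$ bound that we know of, sorts $P$ around a centerpoint and builds each tree from three stars. Its main difficulty is that the centerpoint may be forced to be a point of $P$. To determine when this happens, the authors prove a theorem on the dimension of the set of all centerpoints, using a result of Gr\"unbaum~\cite{Grunbaum1962}. They then treat four cases: one for each residue of $n$ modulo $3$, and one for the degenerate center.

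In this note we prove the same bound with neither the dimension theorem nor the cases. We first set aside at most two points, so that the number of the others is divisible by $3$. For those points, the usual derivation of the centerpoint theorem from Helly's theorem~\cite[Chapter~4]{Edelsbrunner1987} goes through with {\em open} polygons, and so it yields a generic point directly. The points that were set aside join the trees by the same rule as all other points, and a single orientation of $K(P)$ shows that no edge is used twice.

The three-star construction is due to Biniaz and Garc\'{\i}a, and grouping points into triples around a centerpoint goes back to Birch~\cite{Birch1959}. The statement of Lemma~\ref{apex-lem} below is not new either: it can be deduced from the dimension theorem of~\cite{Biniaz2020}, and it is closely related to the planar case of Reay's dimension conjecture (see~\cite[Section~5.2]{Barany2022}). Our contribution is the shorter argument, which uses none of these results.

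\section{Packing Plane Spanning Trees}
\label{packing-section}

Put $k=\lfloor n/3\rfloor$. There is nothing to prove for $k=0$, so let $k\geqslant 1$, and fix an arbitrary set $Q\subseteq P$ of $3k$ points. We need one lemma, which is proved in Section~\ref{apex-section}.

\begin{lemma}
\label{apex-lem}
There is a point $c$, lying on no line through two points of $P$, such that every closed halfplane with $c$ on its boundary contains at most $2k$ points of $Q$.
\end{lemma}

Label the points of $Q$ as $q_1,\dots,q_{3k}$ in counter-clockwise order around $c$, with indices taken modulo $3k$. Let $W_j$ be the closed wedge swept by a ray from $c$ that turns counter-clockwise from $q_j$ to $q_{j+k}$. The angle of $W_j$ is less than $\pi$. Otherwise the $2k+1$ points $q_{j+k},\dots,q_{j+3k}$ would lie in a closed halfplane with $c$ on its boundary, contrary to Lemma~\ref{apex-lem}. Let $S_j$ be the star that joins $q_j$ to every other point of $P$ in $W_j$, whether or not that point is in $Q$. Define
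\[
G_i=S_i\cup S_{i+k}\cup S_{i+2k}\qquad\text{for } i=1,\dots,k.
\]

{\em Each $G_i$ is spanning and connected.} The wedges $W_i$, $W_{i+k}$, $W_{i+2k}$ cover the plane, so every point of $P$ belongs to one of the three stars. The centers of these stars form a triangle in $G_i$, because $q_{j+k}\in W_j$ for every $j$.

{\em Each $G_i$ is plane.} The wedge $W_j$ is convex, and each of its two bounding rays contains just one point of $P$. Hence every edge of $S_j$ lies, apart from its endpoints, in the interior of $W_j$. The three wedges of $G_i$ have disjoint interiors, so edges of different stars do not cross. By general position, no edge passes through a third point of $P$, and two edges of one star meet only at its center.

{\em The graphs $G_i$ are edge-disjoint.} Direct every edge of $K(P)$ so that $c$ lies to its left; this is possible because $c$ is on no line through two points of $P$. If $q_jp$ is an edge of $S_j$, then the counter-clockwise angle at $c$ from $q_j$ to $p$ is strictly between $0$ and $\pi$, so the edge is directed from $q_j$ to $p$. Thus an edge can belong only to the star centered at its tail, and each star is used by only one $G_i$.

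Taking a spanning tree of each $G_i$, we obtain the theorem.

\begin{theorem}[Biniaz and Garc\'{\i}a~\cite{Biniaz2020}]
For every set $P$ of $n$ points in general position in the plane, $K(P)$ has $\lfloor n/3\rfloor$ plane spanning trees no two of which share an edge.
\end{theorem}

Each $G_i$ is a triangle with pendant edges. So, as in~\cite{Biniaz2020}, the trees have diameter at most four. Moreover, the points of $P\setminus Q$, which we were free to choose, are leaves in all of them.

\section{A Generic Centerpoint}
\label{apex-section}

It remains to prove Lemma~\ref{apex-lem}. The only tool is Helly's theorem in the plane. To keep the note self-contained we recall Radon's classical proof of it~\cite{Radon1921}.

\begin{theorem}[Helly, 1923~\cite{Helly1923}]
\label{Helly-thr}
Let $C_1,\dots,C_m$ be convex sets in the plane, not necessarily closed. If every three of them, repetitions allowed, have a common point, then all of them have a common point.
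\end{theorem}

\begin{proof}
This is trivial for $m\leqslant 3$. For $m\geqslant 4$, induction gives points $x_1,\dots,x_4$ such that $x_i\in C_j$ whenever $j\neq i$. Either one of these points is in the convex hull of the other three, or they form a convex quadrilateral, whose diagonals cross. So they split into two groups whose convex hulls share a point $x$. Every $C_j$ contains one of the two groups, and therefore contains $x$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{apex-lem}]
For every set $A\subseteq Q$ of $2k+1$ points, let $C_A$ be the {\em interior} of the convex hull of $A$. Each such $A$ omits $k-1$ points of $Q$, so any three of these sets have at least
\[
3k-3(k-1)=3
\]
points in common. Three common points are not collinear, so they span a triangle with nonempty interior, and this interior lies in the three corresponding sets $C_A$. By Theorem~\ref{Helly-thr}, the intersection of all the $C_A$ is nonempty. As a finite intersection of open sets it is open, so it contains a point $c$ that avoids the finitely many lines through two points of $P$.

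If a closed halfplane contains $2k+1$ points of $Q$, then its interior contains some $C_A$, and hence contains $c$. So $c$ is not on its boundary.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Aichholzer2017}
O.~Aichholzer, T.~Hackl, M.~Korman, M.~van Kreveld, M.~L\"offler, A.~Pilz, B.~Speckmann, and E.~Welzl.
\newblock Packing plane spanning trees and paths in complete geometric graphs.
\newblock {\em Information Processing Letters}, 124:35--41, 2017.

\bibitem{Aichholzer2022}
O.~Aichholzer, J.~Obenaus, J.~Orthaber, R.~Paul, P.~Schnider, R.~Steiner, T.~Taubner, and B.~Vogtenhuber.
\newblock Edge partitions of complete geometric graphs.
\newblock In {\em Proceedings of the 38th International Symposium on Computational Geometry, SoCG}, 2022.

\bibitem{Barany2022}
I.~B\'ar\'any and G.~Kalai.
\newblock Helly-type problems.
\newblock arXiv:2108.08804, 2021.

\bibitem{Bernhart1979}
F.~Bernhart and P.~C. Kainen.
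\newblock The book thickness of a graph.
\newblock {\em Journal of Combinatorial Theory, Series B}, 27(3):320--331, 1979.

\bibitem{Biniaz2020}
A.~Biniaz and A.~Garc\'{\i}a.
\newblock Packing plane spanning trees into a point set.
\newblock {\em Computational Geometry: Theory and Applications}, 90:101653, 2020.
\newblock Also arXiv:1803.02385.

\bibitem{Birch1959}
B.~J. Birch.
\newblock On $3N$ points in a plane.
\newblock {\em Proceedings of the Cambridge Philosophical Society}, 55:289--293, 1959.

\bibitem{Bose2006}
P.~Bose, F.~Hurtado, E.~Rivera-Campo, and D.~R. Wood.
\newblock Partitions of complete geometric graphs into plane trees.
\newblock {\em Computational Geometry: Theory and Applications}, 34(2):116--125, 2006.

\bibitem{Edelsbrunner1987}
H.~Edelsbrunner.
\newblock {\em Algorithms in Combinatorial Geometry}.
\newblock Springer, 1987.

\bibitem{Gehrunger2026}
T.~Gehrunger.
\newblock Linear crossing families via dual levels.
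\newblock arXiv:2609.29449, 2026.

\bibitem{Grunbaum1962}
B.~Gr\"unbaum.
\newblock The dimension of intersections of convex sets.
\newblock {\em Pacific Journal of Mathematics}, 12(1):197--202, 1962.

\bibitem{Helly1923}
E.~Helly.
\newblock \"Uber Mengen konvexer K\"orper mit gemeinschaftlichen Punkten.
\newblock {\em Jahresbericht der Deutschen Mathematiker-Vereinigung}, 32:175--176, 1923.

\bibitem{Radon1921}
J.~Radon.
\newblock Mengen konvexer K\"orper, die einen gemeinsamen Punkt enthalten.
\newblock {\em Mathematische Annalen}, 83:113--115, 1921.

\end{thebibliography}
\end{document}
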